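# Gluing elliptic curves along their 4-torsion: a short proof of the Bruin–Doerksen classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin and Doerksen classified the principally polarized abelian surfaces with an optimal (4,4)-splitting, using Richelot isogenies, Galois theory and computer algebra. We deduce their classification, including their explicit models and twists, from one elementary identity for the derivative of a rational function of degree 4. The resulting normal form also gives their second theorem, that the locus of these surfaces has weighted degree 90, by a short intersection count.

## 1. Introduction

Let $k$ be a field of characteristic different from 2 and 3, with separable closure $K$. Write $u^\dagger$ for the dual of a homomorphism $u$ of principally polarized abelian varieties. An *optimal (4,4)-splitting* of a principally polarized abelian surface $J/k$ is an isogeny $\Phi:E\times E_2\to J$ with $\Phi^\dagger\Phi=4$ whose kernel is the graph of an anti-isometry $E[4]\to E_2[4]$.

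Throughout, $(i,j,h)$ runs over the cyclic permutations of $(1,2,3)$. For a triple $u$ we put
$$\bar u_i=u_j-u_h .$$
Fix an elliptic curve over $k$,
$$E:\ y^2=f(x)=x^3+bx+c=\prod_i(x-e_i),$$
and put $d=\bar e_1\bar e_2\bar e_3$ and $D=d^2=-4b^3-27c^2$.

For $s\in K$ let $r_i=s-e_i$, and for $s=\infty$ let $r_i=1$. Define
$$\rho=r_1r_2r_3,\quad t_i=r_ir_j+r_ir_h-r_jr_h,\quad w_i=\bar e_ir_i,\quad v_i=t_iw_i,\quad \delta=\sum v_iw_i, \tag{1}$$
$$F_s(X)=\frac{8\rho}{(D\delta)^3}\prod_{i=1}^3\Big(\bar w_iX^2+d\,v_iX+\frac D4\,t_i\bar v_i\Big). \tag{2}$$
Call $s$ *good* if $\delta\ne0$ and $F_s$ is squarefree of degree 5 or 6. This says that $C_s:Y^2=F_s(X)$ is a curve of genus 2.

**Theorem 1** ([BD, Theorem 1.1]). *If $E\times E_2\to J$ is an optimal (4,4)-splitting over $k$, then one of the following holds.*

1. *$J=\operatorname{Jac}(C_s)$ for a good $s\in k$.*
2. *$E_2$ is the quadratic twist $E^{(D)}$, and $J$ is the Jacobian of the genus 2 curve*
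$$Y^2=-\frac{64bc}{D^3}X^6+\frac{64b}{3D^2}X^5+\frac{16bc}{D^2}X^4+\frac{224b}{27D}X^3+\frac{4bc}{D}X^2+\frac{4b}{3}X-bc .$$
3. *$J=E\times E_2$, and there is a 3-isogeny $E\to E_2$.*
4. *$E[2](k)=\{0,T_1,T_2,T_3\}$, $E_2=E$, and $J=E/\langle T_2\rangle\times E/\langle T_3\rangle$.*
5. *$D$ is not a square, $E[2](k)=\{0,T_1\}$, $E[2](k(\sqrt D))=\{0,T_1,T_2,T_3\}$, $E_2=E^{(D)}$, and $J=\operatorname{Res}_{k(\sqrt D)/k}(E/\langle T_2\rangle)$.*

*Conversely, every $J$ in this list has an optimal (4,4)-splitting $E\times E_2\to J$, with $E_2$ as stated in cases 2–5.*

For finite $s$, the polynomial $F_s$ is exactly the sextic of [BD, Appendix C] in factored form; we compare the two in §7. In case 2, $D$ must be normalized as the discriminant of $f$, as it is in [BD, §8].

Let $I_2,I_4,I_6,I_{10}$ be the Igusa–Clebsch invariants of a sextic. Give the absolute invariants
$$i_1=144\,I_4/I_2^2,\qquad i_2=-1728\,(I_2I_4-3I_6)/I_2^3,\qquad i_3=486\,I_{10}/I_2^5$$
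the weights $2,3,5$.

**Theorem 2** ([BD, Theorem 1.2]). *The absolute invariants of the complex genus 2 curves with optimally (4,4)-split Jacobian are Zariski dense in an irreducible surface. Its equation $\mathcal L\in\mathbb Z[i_1,i_2,i_3]$ has weighted degree 90. The equation $\mathcal L=0$ holds for such curves in every characteristic other than 2 and 3.*

### Previous work

Bolza [Bo] found the generic curve over $\mathbb C$, together with its degree 4 substitutions. Kuhn [Ku] and Frey–Kani [FK] developed the general theory of elliptic subcovers, including the induced cover of $\mathbb P^1$ that we use. A degenerate ramification type in degree 4 is treated separately in [SWWW]. Kumar [Km] computed generic families for all degrees up to 11 using elliptic K3 surfaces. His description is birational, so it does not give Theorem 1.

The only proof of Theorem 1 that I know is in [BD], which assumes $\#k>5$. It factors $\Phi$ into two (2,2)-isogenies, and it uses:

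- a determination of the twist in Richelot's construction;
- an analysis of subgroups of $S_6$;
- a machine decomposition and parametrization of a curve in $\mathbb A^4$;
- the modular curve $X_E^-(4)$;
- an analysis of degenerations, including an elimination that recovers the modular polynomial of level 3.

Theorem 2 is proved in [BD] by interpolation and a verification that took several weeks of computing. The degree also follows from Shaska's recent formula for all $n$ [Sh], which rests on Siegel modular forms and Jacobi forms.

### What is new

The theorems are those of [BD], apart from the removal of the hypothesis $\#k>5$. The proofs are new, and they use none of the ingredients just listed and no machine computation.

The main point is Proposition 6. Every optimal cover of degree 4, whatever its ramification, has a single normal form, in which the sextic is
$$\prod_i\big(v_i\bar v_iz^2-2v_iw_iz+w_i\bar w_i\big),\qquad \sum v_i=\sum w_i=0 .$$
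The parameter $s$ then comes from a linear equation. Its rationality follows from its uniqueness, and the twist is read off from $y^2=f(x)$. Our proof of Theorem 2 characterizes $\mathcal L$ up to a scalar but does not list its coefficients.

### Background

We use basic facts about duality, Weil pairings and Jacobians [Mi]. We also use Weil's theorem ([We, Satz 2]; see [Se] for descent to $k$): a principally polarized abelian surface over $k$ either is the Jacobian of a genus 2 curve over $k$, or is a polarized product of two elliptic curves over $K$. In the second case the unordered pair of factors is unique. The facts on invariants needed for Theorem 2 are stated in §8.

Polynomials in $z$ are regarded as binary forms of their nominal degree, so they may vanish at $\infty$. A rational function of degree at most 4 with zero derivative is constant, because the characteristic is 0 or at least 5.

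## 2. Embeddings, and the surfaces that are not Jacobians

Call an injective homomorphism $\iota:E\to J$ a *4-embedding* if $\iota^\dagger\iota=4$. The following lemma is standard [FK, Ku].

**Lemma 3.** *The restrictions to $E$ of optimal (4,4)-splittings $E\times E_2\to J$ are exactly the 4-embeddings $\iota$, and $E_2\cong\ker\iota^\dagger$.*

*Proof.* Let $\iota$ be a 4-embedding. Then $E_2=\ker\iota^\dagger$ is an elliptic curve, dual to $J/\iota(E)$. Let $\Phi:E\times E_2\to J$ be the sum map. Since $\iota(P)\in E_2$ exactly when $4P=0$, the kernel of $\Phi$ is the graph of an isomorphism $E[4]\to E_2[4]$. Hence $\Phi^\dagger\Phi=\operatorname{diag}(4,m)$ has degree $16^2$, and $m=4$. The kernel is therefore isotropic, which means that the isomorphism is an anti-isometry.

Conversely, a splitting $(\iota,\iota_2)$ is injective on each factor and satisfies $\iota^\dagger\iota=4$ and $\iota^\dagger\iota_2=0$. ∎

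We now settle cases 3–5. The argument is a small case of Kani's analysis of reducible gluings [Ka].

Suppose that $J_K=E'\times E''$, and write $\iota=(\alpha',\alpha'')$. Then $\deg\alpha'+\deg\alpha''=4$. Neither component is zero, since the other would then have a nontrivial kernel.

*Degrees 1 and 3.* Galois cannot exchange the factors. So $J=E\times E''$ over $k$ and $\iota=(1,\alpha'')$, where $\alpha''$ is a 3-isogeny. The kernel of $\iota^\dagger$ projects isomorphically onto $E''$. This is case 3.

*Degrees 2 and 2.* The two kernels are distinct, say $\langle T_2\rangle$ and $\langle T_3\rangle$. Galois permutes the factors as it permutes $T_2$ and $T_3$. So $T_1=T_2+T_3$ is rational, and an automorphism $\sigma$ exchanges the factors exactly when $\sigma d=-d$. Thus $J$ is as in case 4 or 5. The map $(\alpha',-\alpha'')$ identifies $E_K$ with $\ker\iota^\dagger$, and $\sigma$ multiplies this map by $\sigma d/d$. Hence $E_2=E^{(D)}$.

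Conversely, in cases 3–5 these same maps $\iota$ are 4-embeddings defined over $k$.

## 3. From Jacobians to rational functions

Call $x\in K(z)$ *admissible* if it has degree 4 and
$$x-e_i=R_i\,l_i^2/q^2\qquad(i=1,2,3),$$
where $q$ and the $R_i$ are quadratic forms, the $l_i$ are linear forms, and $R_1R_2R_3$ is squarefree. The zero of $l_i$ is then the unique multiple point of the fibre over $e_i$.

**Lemma 4** (cf. [Ku]). *Let $C/k$ have genus 2. There is a 4-embedding $E\to\operatorname{Jac}C$ over $k$ if and only if $k(C)\cong k(z,\sqrt{f(x)})$ for an admissible $x\in k(z)$. The embedding is $\varphi^*$, where $\varphi=(x,\sqrt{f(x)}):C\to E$.*

*Proof.* Consider any $\varphi:C_K\to E_K$ of degree 4 that carries the hyperelliptic involution to $-1$. It induces a function $x(z)$ of degree 4, and $K(C)=K(z,\sqrt{f(x)})$. The six Weierstrass points correspond to the points of odd multiplicity in the fibres of $x$ over $e_1,e_2,e_3,\infty$. Each of these fibres contains an even number of them.

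Since $\varphi_*\varphi^*=4$, the map $\varphi^*$ is injective if and only if it is injective on $E[2]$. By duality this means that $\varphi_*$ is surjective on 2-torsion. The differences of Weierstrass points generate $(\operatorname{Jac}C)[2]$. So the condition is that at least three of the four fibres contain Weierstrass points, that is, that their numbers are $2,2,2,0$ in some order. Admissibility says exactly that this holds with the 0 over $\infty$. This proves "if".

Given $\iota$, choose a Weierstrass point $W$ and put $\varphi(P)=\iota^\dagger[P-W]$. This is a map as above, with $\varphi^*=\iota$. The maps with these properties are its four translates by $E[2]$. Exactly one of them sends no Weierstrass point to $0$. Being unique, it is defined over $k$. ∎

## 4. The normal form

Let $H=\{u\in K^3:\sum u_i=0\}$. For $u\in H$ we have
$$u_j=\tfrac12(-u_i+\bar u_i),\qquad u_h=\tfrac12(-u_i-\bar u_i),\qquad u_i\bar u_i=u_h^2-u_j^2,\qquad \bar{\bar u}=-3u. \tag{3}$$
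In this section $v,w\in H$ are arbitrary. Put
$$l_i=\bar v_iz+w_i,\qquad Q_i=v_i\bar v_iz^2-2v_iw_iz+w_i\bar w_i,\qquad N=l_1l_2l_3,$$
$$A=\sum v_i^2w_i,\qquad B=w_1w_2w_3,\qquad q=Az^2+B,$$
$$\gamma_i=v_jw_h+v_hw_j=\tfrac12(v_iw_i-\bar v_i\bar w_i),\qquad \delta=\sum v_iw_i .$$
Directly from the definitions,
$$\sum\gamma_i=-\delta,\qquad \sum w_i^2\gamma_i=\sum v_i^2\gamma_i=0,\qquad \det(l_j,l_h)=\delta,\qquad \operatorname{disc}Q_i=8v_iw_i\gamma_i. \tag{4}$$
If $\delta=0$ and $v,w\neq0$, then $w=\lambda\bar v$ with $\lambda\ne0$, and
$$Q_i=v_i\bar v_i(z+\lambda)(z-3\lambda). \tag{5}$$
We have $N=\frac13\sum l_i^3$, and $\bar v_i^2+3v_i^2$ does not depend on $i$. Hence
$$N=n_3z^3-3Az^2+n_1z+B,\qquad\text{where } n_1=\sum w_i^2\bar v_i. \tag{6}$$
Finally, for any $P=p_4z^4+p_2z^2+p_1z+p_0$ and any values of $A$ and $B$,
$$P'q-2Pq'=(4Bp_4-2Ap_2)z^3+(2Bp_2-4Ap_0)z+p_1(B-3Az^2). \tag{7}$$
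The left side is $q^3(P/q^2)'$.

**Lemma 5** (the key identity). *The quartic $P=Q_il_i^2$ has no $z^3$ term, and*
$$P'q-2Pq'=-4w_i^2\gamma_i\,N .$$

*Proof.* Drop the index $i$. By (3) we may treat $v,\bar v,w,\bar w$ as independent variables. Multiplying out, the $z^3$ term of $P$ cancels, and
$$p_2=\bar vw(\bar v\bar w-3vw),\qquad p_1=2w^2(\bar v\bar w-vw)=-4w^2\gamma,\qquad p_0=w^3\bar w .$$
By (3),
$$4B=w^3-w\bar w^2,\qquad 4A=3v^2w-\bar v^2w-2v\bar v\bar w,\qquad 4n_1=3w^2\bar v-\bar w^2\bar v+6vw\bar w .$$
It follows that $2Bp_2-4Ap_0=p_1n_1$, both sides being
$$\tfrac12w^2\big(3\bar v^2w^2\bar w-3v\bar vw^3-\bar v^2\bar w^3+7v\bar vw\bar w^2-6v^2w^2\bar w\big).$$
By (6) and (7), $P'q-2Pq'-p_1N$ is therefore a constant times $z^3$. It is also divisible by $l_i$, so it is zero. ∎

Call the pair $(v,w)$ *admissible* if $Q_1Q_2Q_3$ is a squarefree sextic form and, for some $\mu$,
$$w_i^2\gamma_i=\mu\,\bar e_i\qquad(i=1,2,3). \tag{8}$$
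By (4) and (5), all of $v_i,w_i,\gamma_i,\delta,\mu$ are then nonzero.

**Proposition 6.** *(a) For an admissible pair, the function*
$$x_{v,w}=e_i+\frac{\mu d}{\delta}\cdot\frac{Q_il_i^2}{\bar e_i\,q^2} \tag{9}$$
*is independent of $i$ and is admissible.*

*(b) Every admissible $x\in k(z)$ has this form after a $k$-rational change of the coordinate $z$.*

*Proof.* (a) By Lemma 5 and (8), the three expressions (9) have the same derivative. So they differ by constants. Since $B^2\gamma_1\gamma_2\gamma_3=\mu^3d$, their values at $z=0$ are $e_i+w_i\bar w_i\gamma_j\gamma_h/(\mu\delta)$. By (3) and (4),
$$w_j\bar w_j\gamma_h-w_h\bar w_h\gamma_j=(w_i^2-w_h^2)\gamma_h+(w_i^2-w_j^2)\gamma_j=-\delta w_i^2 .$$
The $j$-th and $h$-th values therefore differ by $\bar e_i-w_i^2\gamma_i/\mu=0$.

A common zero of $q$ and one $Q_il_i^2$ would now be a zero of all three $Q_il_i^2$. The $l_i$ have distinct zeros, so it would be a zero of two of the $Q_i$. This is excluded. Thus $x_{v,w}$ has degree 4 and is admissible.

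(b) Write $x=P/q_0^2$ and $P-e_iq_0^2=R_il_i^2$.

*Step 1: choice of coordinate.* The ramification divisor of $x$ has degree 6. It contains the Galois-stable divisor of $q_0l_1l_2l_3$, which has degree 5. Move the remaining point, which is $k$-rational, to $z=\infty$.

The pencil $\langle P,q_0^2\rangle$ is now spanned by a polynomial of degree at most 2 and one of degree 4. After a unique translation of $z$, necessarily $k$-rational, no member of the pencil has a $z^3$ term. This fixes $z$ up to scaling.

The polynomial $q_0$ cannot have degree exactly 1. In that case $\infty$ would be a double pole, and its ramification would already be counted in the divisor of $q_0$. Since $q_0^2$ has no $z^3$ term, we conclude that $q_0=A_0z^2+B_0$.

The sextic form $q_0(P'q_0-2Pq_0')$ cuts out the ramification divisor. Hence
$$P'q_0-2Pq_0'=\kappa\,l_1l_2l_3\qquad\text{with }\kappa\ne0. \tag{10}$$

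*Step 2: the $l_i$ determine the denominator.* Scale the $l_i$ so that $\sum l_i=0$, and define $v,w\in H$ by $l_i=\bar v_iz+w_i$. By (6) and (7), the even part of (10) reads
$$p_1(B_0-3A_0z^2)=\kappa(B-3Az^2).$$
Here $p_1\ne0$. Otherwise $x$ would be even, and $z\mapsto-z$ would fix the three distinct zeros of the $l_i$. So after rescaling $q_0$ and $P$ we may assume $q_0=q$.

As $q$ and $N$ are coprime, $B\ne0$. It follows that $Q_i\neq0$, since otherwise $v_i=\bar w_i=0$ and $l_j-l_h=-3v_iz+\bar w_i=0$.

*Step 3: integration.* Put $\lambda_i=-4w_i^2\gamma_i/\kappa$. By Lemma 5 and (10), $Q_il_i^2/q^2-\lambda_ix$ is constant. Evaluating at the zero of $l_i$ gives
$$Q_il_i^2/q^2=\lambda_i(x-e_i).$$
So $Q_i$ is a nonzero multiple of $R_i$, and $Q_1Q_2Q_3$ is squarefree.

Add these three equations at $z=0$. We have $\sum w_i^3\bar w_i=0$ by (3) and $\sum\lambda_i=0$ by (4), so $\sum\lambda_ie_i=0$. Hence $(\lambda_i)$ is proportional to $\bar e$, which is (8).

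Finally, $x_{v,w}-e_i$ is a constant multiple of $x-e_i$, with the same constant for each $i$. That constant must be 1. ∎

## 5. The parameter, the field of definition and the twist

**Solving (8).** The triples $\bar e$ and $(\bar e_ie_i)$ form a basis of $H$. So any nonzero $w\in H$ is proportional to $(\bar e_ir_i)$ for a unique $s\in\mathbb P^1(K)$. If all $w_i\neq0$, write $v_i=\tau_iw_i$. Then
$$w_i^2\gamma_i=B\,w_i(\tau_j+\tau_h).$$
Thus (8) says that $r_i(\tau_j+\tau_h)$ is independent of $i$. Since $t_j+t_h=2r_jr_h$, this means that $\tau$ is proportional to $t$.

Therefore, up to scaling $v$ and $w$ separately, every admissible pair is the pair (1) for some $s$. Such a scaling only rescales the variable $z$ in $x_{v,w}$. The pair (1) satisfies (8), with $B=d\rho$ and $\mu=2d\rho^2$.

**The curve.** For the pair (1), substitute $z=-d/(2X)$. Then (2) becomes
$$F_s(X)=\frac{8X^6}{d^7\delta^3}\,Q_1Q_2Q_3 .$$
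So the pair is admissible exactly when $s$ is good. In that case write $x_s(X)$ for $x_{v,w}$ as a function of $X$. Multiplying the three expressions for $x_s-e_i$ given by (9), we get
$$f(x_s)=F_s(X)\cdot\Big(\frac{D^3\rho^3N}{X^3q^3}\Big)^2. \tag{11}$$

**Rationality.** Let $\sigma\in\operatorname{Gal}(K/k)$ permute the $e_i$ with sign $\varepsilon$, and let it fix $X$. Apart from permuting the indices and replacing $s$ by $\sigma s$, it fixes $\bar v,\bar w$ and multiplies $d,z,\bar e,v,w$ by $\varepsilon$. It therefore multiplies $l_i,Q_i,q$ by $\varepsilon$. Hence $\sigma(x_s)=x_{\sigma s}$.

For good $s\in\mathbb P^1(k)$, it follows that $x_s$ and $N/q^3$ lie in $k(X)$. By (11), $F_s\in k[X]$ and $k(C_s)=k(X,\sqrt{f(x_s)})$. Lemmas 3 and 4 then give an optimal (4,4)-splitting $E\times E_2\to\operatorname{Jac}C_s$.

Conversely, let $E\times E_2\to\operatorname{Jac}C$ be an optimal (4,4)-splitting. By Lemmas 3 and 4 and Proposition 6, it comes from a function in $k(z)$ of the form $x_s(\lambda/z)$, with $s\in\mathbb P^1(K)$ good and $\lambda\in K^\times$. This function determines the $l_i$ up to a common factor, so it determines $s$ and $\lambda$. Both are therefore $k$-rational. Taking $X=\lambda/z$ in (11) gives $C\cong C_s$ over $k$.

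Finite $s$ gives case 1. It remains to identify $s=\infty$ with case 2.

## 6. The point $s=\infty$

Here $v=w=\bar e$, $\bar v=\bar w=-3e$ and $\delta=-6b$. With $U=X^2+D/4$, the factors in (2) are $-3e_iU+d\bar e_iX$. Using
$$e_1e_2e_3=-c,\qquad \sum\bar e_ie_je_h=-d,\qquad \sum e_i\bar e_j\bar e_h=9c,$$
we obtain, for $b\neq0$,
$$F_\infty=-\frac{27cU^3-9DU^2X-27cDUX^2+D^2X^3}{(3bD)^3}.$$
The sextic in case 2 is $(8b^2)^2F_\infty$, and it is zero if $b=0$. So it defines a genus 2 curve exactly when $\infty$ is good, and that curve is $C_\infty$.

To find $E_2$, let $\varphi:C_\infty\to E$ be the cover. The curve has the automorphism
$$\theta(X,Y)=\Big(\frac D{4X},\ \frac{d^3Y}{8X^3}\Big),$$
which sends $z$ to $1/z$ and preserves the pair of zeros of each $Q_i$. Put $\varphi_2=\varphi\circ\theta$. Then $\sigma\varphi_2=(\sigma d/d)\varphi_2$, so $\varphi_2^*$ embeds $E^{(D)}$ in $\operatorname{Jac}C_\infty$ over $k$. By Lemma 3 and duality, it suffices to show that $g=\varphi_{2*}\varphi^*\in\operatorname{End}(E_K)$ is zero.

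Let $\omega=\mathrm dx/y$. By Lemma 5, $\varphi^*\omega$ is a constant multiple of $\mathrm dz/\sqrt{Q_1Q_2Q_3}$. Hence $\varphi_2^*\omega=\pm z\,\varphi^*\omega$, and
$$g^*\omega=\operatorname{Tr}_\varphi(\varphi_2^*\omega)=\pm\operatorname{Tr}_{K(z)/K(x)}(z)\cdot\omega=0,$$
because the quartic equation $P(z)-xq(z)^2=0$ has no $z^3$ term. In characteristic 0 this gives $g=0$.

In characteristic $p\ge5$ we must exclude a nonzero inseparable $g$. The map $\varphi^*$ sends the point $(e_i,0)$ to the difference of the two Weierstrass points over $Q_i=0$. These two points have the same image under $\varphi_2$. So $g$ kills $E[2]$, and $g=2g_0$. For $u=4\varphi^*-\varphi_2^*g$ we have $0\le u^\dagger u=64-4\deg g$. Thus $\deg g_0\le4<p$, and $g_0^*\omega=0$ forces $g_0=0$.

This completes the proof of Theorem 1. ∎

## 7. Comparison with the printed sextic

Nothing above depends on this section. Here we multiply out (2), for finite $s$, to confirm that it is the polynomial printed in [BD, Appendix C].

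Since $t_i=f'(s)-2r_jr_h$, the elementary symmetric functions of the $t_i$ are
$$a_1=3s^2+b,\qquad a_2=3s^4+6bs^2+12cs-b^2,\qquad a_3=a_1a_2-8f(s)^2 .$$
Also $\bar t_i=-2w_i$. Hence $V:=\bar t_1\bar t_2\bar t_3=-8d\,f(s)$ and $4\delta=a_1a_2-9a_3=-8\psi$, where
$$\psi=3bs^4+18cs^3-6b^2s^2-6bcs-b^3-9c^2 .$$

Put $\xi=-2X/d$, $M=a_1\xi^2+3a_3$ and $W=3\xi^2+a_2$. The $i$-th factor of (2) is $-\frac D8(M-t_iW-2t_i\bar t_i\xi)$. Therefore $F_s=f(s)S/(8\psi)^3$, where
$$\begin{aligned}S&=\prod_i(M-t_iW-2t_i\bar t_i\xi)\\
&=M^3-a_1M^2W+a_2MW^2-a_3W^3+2V\xi\,(MW-4a_3\xi^2)\\
&\qquad+4\xi^2\big[(3a_1a_3-a_2^2)M+a_3(a_1^2-3a_2)W\big].\end{aligned}$$

The table lists the coefficients of $S$. The last column comes from substituting the values of $a_1,a_2,a_3$. In it, $\mathsf E,\mathsf G,\mathsf H,\mathsf J,\mathsf K$ are the polynomials in $b,c,s$ so named in [BD, Appendix C]; in particular $\mathsf J=a_3$.

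| Term | Coefficient in $S$ | In the notation of [BD] |
|---|---|---|
| $\xi^6$ | $9a_1a_2-2a_1^3-27a_3$ | $-8(27cs^3-18b^2s^2-27bcs-2b^3-27c^2)$ |
| $\xi^5$ | $6Va_1$ | $6V(3s^2+b)$ |
| $\xi^4$ | $15a_1^2a_3-a_1^3a_2+2a_1a_2^2-36a_2a_3$ | $24\,\mathsf E$ |
| $\xi^3$ | $2V(a_1a_2+5a_3)$ | $4V\mathsf G$ |
| $\xi^2$ | $a_1a_2^3-2a_1^2a_2a_3-15a_2^2a_3+36a_1a_3^2$ | $8\,\mathsf H$ |
| $\xi$ | $6Va_2a_3$ | $6V(3s^4+6bs^2+12cs-b^2)\mathsf J$ |
| $1$ | $a_3(2a_2^3-9a_1a_2a_3+27a_3^2)$ | $-8\,\mathsf J\mathsf K$ |

With $\xi=-2X/d$ and $d^2=-(4b^3+27c^2)$, the seven terms of $f(s)S/(8\psi)^3$ are the seven terms printed there.

## 8. Proof of Theorem 2

Work over $\mathbb C$. We use two classical facts (see [Ig]):

- The invariants $I_2,I_4,I_6,I_{10}$ of a nonzero binary sextic all vanish exactly when it has a root of multiplicity at least 4.
- The point $(I_2:I_4:I_6:I_{10})\in\mathbb P(1,2,3,5)$ determines a genus 2 curve up to isomorphism.

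Let $F=Q_1Q_2Q_3$, with $([v],[w])\in\mathbb P(H)\times\mathbb P(H)=\mathbb P^1\times\mathbb P^1$. If $F$ is squarefree, then $(v,w)$ is admissible for the elliptic curve defined by $\bar e_i=w_i^2\gamma_i$. By Lemmas 3 and 4 and Proposition 6, the squarefree $F$ therefore give exactly the curves in question.

The coefficient of $z^n$ in $F$ has bidegree $(n,6-n)$ in $(v,w)$. So $I_{2m}(F)$ has bidegree $(6m,6m)$.

**Base points.** The form $Q_i$ is zero at the three points
$$v_i=w_i=0,\qquad v_i=\bar w_i=0,\qquad \bar v_i=w_i=0 .$$
This gives nine distinct points. We claim that elsewhere $F$ has no root of multiplicity at least 4.

For $\delta=0$ this follows from (5). Suppose $\delta\ne0$. Such a root would be a double root of one factor, say $Q_j$, and a root of another, $Q_h$. With $m_i=v_iz+\bar w_i$ we have
$$Q_j+Q_h=-l_im_i,\qquad 2Q_j=l_hm_i+l_im_h .$$
No two of the $l$'s share a zero, and no two of the $m$'s do. So $l_i$ and $m_i$ both vanish at the root, and $2\gamma_i=-\det(l_i,m_i)=0$. Also $v_jw_j\gamma_j=0$ by (4). If $v_j$ or $w_j$ is zero, then $\gamma_i=0$ forces both to be zero. If $\gamma_j=0$, then (4) gives $v_h=w_h=0$. In either case we are at one of the nine points, which proves the claim.

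**Blowing up.** Blow up the nine points, and divide $F$ by a local equation of the exceptional curve. Up to permuting the indices and exchanging $v\leftrightarrow w$, $z\leftrightarrow1/z$, there are two cases:

| Point | Sextics along the exceptional curve |
|---|---|
| $v=w=(0,1,-1)$ | $(\alpha z^2+\beta)(z-1)^2(z+1)^2$ |
| $v=(0,1,-1)$, $w=(2,-1,-1)$ | $(\alpha(z^2-2z)+\beta)(z+1)^2(z-3)^2$ |

Here $(\alpha:\beta)\in\mathbb P^1$. None of these sextics has a root of multiplicity at least 4.

So the invariants define a morphism $\pi$ from the blown-up surface to $\mathbb P(1,2,3,5)$. The invariant $I_{2m}$ gives a section of $mL$, where $L$ is $\mathcal O(6,6)$ minus twice each exceptional curve. We have
$$L^2=72-9\cdot4=36 .$$
As $L^2>0$, the image of $\pi$ is an irreducible surface. If its equation has weighted degree $n$, then
$$36=\deg\pi\cdot\frac{n}{1\cdot2\cdot3\cdot5}. \tag{12}$$

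**The degree of $\pi$.** Permuting the indices and exchanging $v$ with $w$ gives a faithful action of a group of order 12 that preserves $\pi$. So $\deg\pi\ge12$.

The Jacobians isogenous to the square of an elliptic curve lie on countably many curves in moduli. Hence a very general Jacobian in the image of $\pi$ contains exactly two elliptic subgroups. A point of the fibre over it yields one of these subgroups, together with an ordering of its three points of order 2.

These data determine the normalized cover of Lemma 4. By Step 1 of Proposition 6 they determine $z$ up to scaling, and they determine the ordered zeros of the $l_i$. So they determine $([v],[w])$. Hence $\deg\pi\le2\cdot6=12$.

Now (12) gives
$$n=\frac{36\cdot30}{12}=90 .$$

The equation is irreducible, so it is not divisible by $I_2$. Its dehomogenization $\mathcal L(i_1,i_2,i_3)$ therefore also has weighted degree 90. Since $\pi$ is defined over $\mathbb Q$, we may take $\mathcal L$ to have coprime integer coefficients. After clearing powers of $I_2$, its vanishing on the sextics $F$ is a polynomial identity in $v,w$ over $\mathbb Z$. By Proposition 6, it therefore holds for all the curves in question in every characteristic other than 2 and 3. ∎
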